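\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Opd}{\mathrm{Opd}}
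\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Nf}{\mathrm{Nf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\angled}[1]{\langle #1\rangle}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\icat}{$\infty$-category}
\newcommand{\icats}{$\infty$-categories}
\newcommand{\iopd}{$\infty$-operad}
\newcommand{\iopds}{$\infty$-operads}

\title[Coherence for Closed Monoidal $\infty$-Categories]
{Cut Elimination and Coherence for Closed Monoidal $\infty$-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We compute the free closed monoidal $\infty$-category on an
  $\infty$-operad, over an arbitrary base $\infty$-operad. This covers
  closed symmetric monoidal $\infty$-categories, Grothendieck's four
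  operations $\otimes$, $\mathrm{Hom}$, $f^*$, $f_*$, and six-functor
  formalisms. The answer is a homotopy-coherent form of Gentzen's cut
  elimination theorem. We deduce that the free closed symmetric monoidal
  $\infty$-category on a set of objects is an ordinary category, which
  extends the Kelly--Mac~Lane coherence theorem to $\infty$-categories.
  The same holds for the four operations over a category $I$ precisely
  when every square in $I$ has at most one diagonal filler, and in that
  case we classify all canonical maps by normal forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One of the first uses of coloured operads was to prove coherence
theorems: Lambek~\cite{Lam} used multicategories to bring Gentzen's cut
elimination theorem to bear on the maps that can be built from tensor
products and internal Homs. Kelly and Mac~Lane~\cite{KML} adapted the
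method to closed symmetric monoidal categories. They found that not every
diagram of such maps commutes, but that a large class of them does. The
question becomes harder when inverse and direct images are added, and the
lack of a coherence theorem in that setting is a well-known burden in
Grothendieck duality (see Lipman's notes~\cite{Lip}).

For \icats{} one has to ask for more, namely for the homotopy type of the
\emph{space} of canonical maps between two expressions. If only tensor
products are involved, the answer is given by Lurie's envelope
$\Env(\cO)$, the free symmetric monoidal \icat{} on an \iopd{} $\cO$
\cite[\S 2.2.4]{HA}. Haugseng and Kock~\cite{HK} characterized envelopes
by means of the \emph{hereditary condition}, which asks for the map
\begin{equation}\label{eq:hered}
  \coprod_{\phi\colon \mathbf{n}\to\mathbf{m}}\ \prod_{i=1}^{m}
  \Map\Big(\bigotimes_{j\in\phi^{-1}(i)}x_j,\ y_i\Big)\longrightarrow
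  \Map\Big(\bigotimes_{j=1}^n x_j,\ \bigotimes_{i=1}^m y_i\Big)
\end{equation}
to be an equivalence when the $x_j$ and $y_i$ are generators. This point
of view has since been extended to algebraic patterns, properads and
enriched operads \cite{BHS,BS,Zet}. Coherence is also understood for a
single adjunction \cite{RV}, and for duals by the one-dimensional
cobordism hypothesis \cite{TFT}. We know of no corresponding result for
internal Homs, although every presentably symmetric monoidal \icat{} has
them. The classical proofs manipulate words and relations, and say nothing
about higher homotopies.

In this paper we show that \eqref{eq:hered} is the first of a family of
conditions that determine the free \emph{closed} monoidal \icat{} on an
\iopd{}, and we use this to prove coherence theorems.

\subsection{Overview}

Fix a small \iopd{} $\cP$. We call a $\cP$-monoidal \icat{} \emph{closed}
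if every operation of $\cP$ acts by a functor that has a right adjoint in
each variable. For suitable $\cP$ this gives closed symmetric monoidal or
$\mathbb{E}_n$-monoidal \icats{}, diagrams of these with direct images,
and six-functor formalisms (Example~\ref{ex:closed}). Every \iopd{} $\cO$
over $\cP$ freely generates a closed $\cP$-monoidal \icat{} $\Cl(\cO)$,
its \emph{closed envelope}. The mapping spaces of $\Cl(\cO)$ are the spaces
of \emph{canonical maps}, that is, of maps defined naturally in all closed
$\cP$-monoidal \icats{} with an $\cO$-algebra.

The objects of $\Cl(\cO)$ are named by formulas. A formula is either an
\emph{atom} (a colour of $\cO$), or \emph{positive} (an operation of $\cP$,
such as $\otimes$, $f^*$ or $f_!$, applied to formulas), or
\emph{negative} (a right adjoint, such as $\mathrm{Hom}$, $f_*$ or $f^!$,
applied to formulas). We want the space of multimorphisms for a
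\emph{sequent} of formulas $\sigma=(A_1,\dots,A_n;A_0)$. A positive input
or a negative output can be removed by its universal property, so the
problem lies with the \emph{neutral} sequents, which have neither. For a
set $T$ of non-atomic positions in such a sequent, let $D_\sigma(T)$ be the
space of ways to assemble a multimorphism from the structure maps of the
formulas in $T$ and multimorphisms between the remaining pieces
(Definition~\ref{defn:cube}). These spaces form a cube, whose last vertex
$D_\sigma(\emptyset)$ is the space we are looking for.

\begin{thm}[Cut elimination; see \S\ref{subsec:cut}]\label{thm:A}
  Let $\cC$ be a closed $\cP$-monoidal \icat{} and $\cO\to\cC$ a morphism
  of \iopds{} over $\cP$. The induced functor $\Cl(\cO)\to\cC$ is an
  equivalence if and only if
  \begin{enumerate}[(1)]
  \item $\cO\to\cC$ is fully faithful,
  \item every object of $\cC$ is equivalent to the value of a formula,
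  \item for every neutral sequent $\sigma$ that does not consist of atoms
    alone, the map
    \[ \colim_{T\neq\emptyset}D_\sigma(T)\longrightarrow
      D_\sigma(\emptyset)=\cC(\sigma) \]
    is an equivalence.
  \end{enumerate}
\end{thm}

The left-hand side is a finite colimit of finite products of spaces of
multimorphisms for strictly smaller sequents. The theorem therefore
computes every space of canonical maps from $\cO$ and $\cP$ by a finite
recursion. For the sequent $(x_1,\dots,x_n;y_1\otimes\dots\otimes y_m)$,
condition (3) is \eqref{eq:hered}.

\begin{remark}
  Condition (3) is a relative of Whitman's condition for free
  lattices~\cite{Whi} and of its categorification by Joyal~\cite{Joy}. The
  description of monoidal and closed structures by universal
  multimorphisms goes back to Lambek~\cite{Lam} and Hermida~\cite{Her},
  and was applied to the six operations by H\"ormann~\cite{Hor}. For
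  ordinary multicategories, Licata, Shulman and Riley~\cite{LSR} give a
  sequent calculus over a general base and prove cut elimination for it.
  In the $\infty$-categorical literature, the nearest work we know is that
  of Riva and Rovelli~\cite{RR} on freely adding adjoints in one variable,
  and that of Uemura~\cite{Uem} on normalization for dependent type
  theories.
\end{remark}

We then solve the recursion in the most classical case. For a small
category $I$, a \emph{four-functor formalism} on $I$ is a functor from $I$
to symmetric monoidal \icats{} whose values are closed and whose transition
functors $f^*$ have right adjoints $f_*$. These are the closed
$\cP_I$-monoidal \icats{} for an operad $\cP_I$.

\begin{thm}[Coherence; see \S\ref{subsec:conseq}]\label{thm:B}
  The following are equivalent for a small category $I$.
  \begin{enumerate}[(1)]
  \item Every commutative square in $I$ has at most one diagonal filler.
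  \item For every operad in sets $\cO$ over $\cP_I$, the free four-functor
    formalism $\Cl(\cO)$ consists of ordinary categories.
  \item Every free four-functor formalism on a single object consists of
    ordinary categories.
  \end{enumerate}
  When they hold, the morphisms of $\Cl(\cO)$ are in bijection with the
  normal forms of Definition~\ref{defn:nf}.
\end{thm}

Condition (1) holds for every partially ordered set, so the theorem applies
to any commutative diagram of schemes or spaces. For $I$ a point we get:

\begin{cor}\label{cor:KML}
  The free closed symmetric monoidal \icat{} on a set of objects, or on
  any operad in sets, is an ordinary category.
\end{cor}

Thus a diagram of canonical maps that commutes in all closed symmetric
monoidal categories also commutes coherently in all closed symmetric
monoidal \icats{}, and the space of natural choices of coherence data is
contractible. In particular the Kelly--Mac~Lane theorem holds for \icats{}
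(Corollary~\ref{cor:proper}). Theorem~\ref{thm:B} also has a consequence
for ordinary categories: over a finite poset it is decidable whether a
diagram built from $\otimes$, $\mathrm{Hom}$, $f^*$ and $f_*$ always
commutes (Corollary~\ref{cor:decide}).

\begin{remark}
  For a single closed category the word problem was treated by
  Voreadou~\cite{Vor} and Jay~\cite{Jay}, among others, and
  Lewis~\cite{Lew} proved a coherence theorem for a closed functor. Our
  normal forms follow the idea of maximal multi-focusing~\cite{CMS}.
  Condition (1) comes from the study of free adjoints in one variable by
  Dawson, Par\'e and Pronk~\cite{DPP}. Clarke, Scherer and
  Zeilberger~\cite{CSZ} obtain normal forms under this condition for
  ordinary categories with $f^*$ and $f_*$ alone.
\end{remark}

Our proof of Theorem~\ref{thm:A} does not rewrite derivations. We replace a
largest formula by a free variable, and then restore the universal
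properties of the other formulas by attaching cells. The cube $D_\sigma$
depends linearly on these cells, and the contribution of each cell is
controlled by an instance of the theorem with fewer formulas.

\subsection{Some Basic Notation}\label{subsec:notation}

\begin{itemize}[leftmargin=2em]
\item $\cS$ denotes the \icat{} of spaces. Colimits of sets are taken in
  $\cS$.
\item A \emph{sequent} of an \iopd{} $\cE$ is a list of colours
  $\sigma=(A_1,\dots,A_n;A_0)$. It has $n+1$ \emph{positions}, lying on two
  \emph{sides}: $n$ inputs and one output. We write $\cE(\sigma)$ for the
  space of operations, and use the same letter for the image of $\sigma$
  under a morphism. A morphism is \emph{fully faithful} if it induces
  equivalences on all these spaces.
\item For a set $S$, we write $\Opd_S$ for the \icat{} of \iopds{} with an
  essentially surjective family of colours indexed by $S$. By the
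  comparison theorems \cite{CM,CHH,HK} and \cite[\S 5]{CH}, it is presented
  by the projective model category of $S$-coloured simplicial operads. It
  is presentable, and the functors $\cE\mapsto\cE(\sigma)$ are jointly
  conservative and preserve limits and sifted colimits. Any \iopd{} $\cE$
  with an $S$-indexed family of colours has a restriction
  $\cE|_S\in\Opd_S$, through which maps under $S$ from objects of $\Opd_S$
  factor uniquely.
\item $\cE\angled{\tau}$ is obtained from $\cE$ by freely adjoining an
  operation with sequent $\tau$.
\item For a finite set $R$, an \emph{$R$-cube} $Q$ is a contravariant
  functor from the subsets of $R$ to $\cS$. We put
  $\partial Q=\colim_{T\ne\emptyset}Q(T)$ and call $Q$ a \emph{colimit
  cube} if $\partial Q\to Q(\emptyset)$ is an equivalence.
\end{itemize}
We use two standard facts about cubes.
\begin{enumerate}[(C1)]
\item A map $Q\to Q'$ of $R$-cubes, viewed as a cube with one more
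  direction, is a colimit cube if and only if the square formed by
  $\partial Q\to Q(\emptyset)$ and $\partial Q'\to Q'(\emptyset)$ is a
  pushout. This holds if the map is an equivalence, or if $Q$ and $Q'$ are
  both colimit cubes.
\item Colimit cubes are closed under coproducts, under base change along
  maps to $Q(\emptyset)$, and under the external product
  $(T,T')\mapsto Q(T)\times Q'(T')$ with an arbitrary cube $Q'$.
\end{enumerate}

\section{From $\infty$-Operads to Closed Monoidal $\infty$-Categories}

We describe closed structures by universal operations in
\S\ref{subsec:univ} and use this to construct the closed envelope in
\S\ref{subsec:env}. In \S\ref{subsec:cons} we show that adjoining a
universal operation does not change the operations that were already
there.

\subsection{Universal Operations}\label{subsec:univ}

Suppose two sequents $\tau$ and $\delta$ have chosen positions of the same
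colour, on opposite sides. Their operations can then be composed at these
positions, and we write $\tau*\delta$ for the sequent of the composite.

\begin{defn}
  Let $\cE\to\cP$ be a morphism of \iopds{}, and let $u\in\cE(\delta)$ be
  an operation with a chosen \emph{principal} position. We say $u$ is
  \emph{universal} if, for every $\tau$ with a position that can be
  composed with the principal one, the square
  \begin{equation}\label{eq:univ}
    \begin{tikzcd}
      \cE(\tau)\arrow{r}\arrow{d} & \cE(\tau*\delta)\arrow{d}\\
      \cP(\tau)\arrow{r} & \cP(\tau*\delta)
    \end{tikzcd}
  \end{equation}
  given by composition with $u$ is a pullback. We call $u$ \emph{positive}
  if the principal position is the output, and \emph{negative} otherwise.
\end{defn}

Writing $\Gamma$ and $\vec A$ for lists of colours, the top map is
\begin{align*}
  \cE(X,\Gamma;C)&\to\cE(\vec A,\Gamma;C)
  &&\text{for positive }u\in\cE(\vec A;X),\\
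  \cE(\Gamma;N)&\to\cE(\Gamma,\vec A;B)
  &&\text{for negative }u\in\cE(N,\vec A;B).
\end{align*}

Recall that a \emph{$\cP$-monoidal \icat{}} is a morphism of \iopds{}
$\cC\to\cP$ that is a cocartesian fibration \cite[\S 2.1.2]{HA}. Each
operation $f$ of $\cP$ then acts by a functor $f(-,\dots,-)$ between the
fibres, and the operations from $\vec A$ to $B$ over $f$ are the maps
$f(\vec A)\to B$.

\begin{defn}
  A $\cP$-monoidal \icat{} is \emph{closed} if each functor
  $f(-,\vec A)$ has a right adjoint. A \emph{closed functor} is a morphism
  of \iopds{} over $\cP$ that preserves universal operations.
\end{defn}

\begin{lemma}\label{lem:closed}
  A morphism $\cE\to\cP$ is a closed $\cP$-monoidal \icat{} if and only if
  every operation of $\cP$, equipped with a principal position and with
  lifts of the colours at the other positions, has a universal lift. The
  space of such lifts is then contractible.
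\end{lemma}
\begin{proof}
  Applying \eqref{eq:univ} one input at a time shows that a tuple of
  positive universal operations is a cocartesian morphism. Conversely, in a
  $\cP$-monoidal \icat{} the sum of a cocartesian operation with identities
  is cocartesian, so cocartesian operations are universal. Hence positive
  lifts exist exactly when $\cE$ is $\cP$-monoidal. In that case the map
  on fibres of \eqref{eq:univ} for a negative $u$ over $f$ has the form
  $\Map(Z,N)\to\Map(f(Z,\vec A),B)$, and every object $Z$ of the fibre
  occurs. So $u$ is universal exactly when it exhibits $N$ as the value at
  $B$ of a right adjoint of $f(-,\vec A)$. Uniqueness follows from the
  Yoneda lemma.
\end{proof}

\begin{ex}\label{ex:closed}
  For a category $I$, let $\cP_I$ be the operad whose colours are the
  objects of $I$ and whose operations $(i_1,\dots,i_k)\to j$ are the tuples
  of arrows $\alpha_r\colon i_r\to j$. A $\cP_I$-monoidal \icat{} is a
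  functor from $I$ to symmetric monoidal \icats{}
  \cite[Theorem 2.4.3.18]{HA}. We write $f^*\colon\cC_i\to\cC_j$ for the
  value at $f\colon i\to j$, so that in geometric examples $I$ is the
  opposite of a category of spaces. The operation $(\alpha_r)$ acts by
  $\bigotimes_r\alpha_r^*(-)$, so the closed ones are the four-functor
  formalisms on $I$.

  For a small geometric setup $(C,E)$, a three-functor formalism is an
  algebra in \icats{} over the \iopd{} of correspondences in $(C,E)$
  \cite{HM}. Its operations act by
  $f_!(g_1^*(-)\otimes\dots\otimes g_k^*(-))$, so it is closed exactly when
  it is a six-functor formalism.
\end{ex}

\subsection{Closed Envelopes}\label{subsec:env}

\begin{defn}
  A \emph{sketch} is a small \iopd{} $\cK$ over $\cP$ with a set of
  \emph{marked} operations, each with a principal position. A \emph{model}
  of $\cK$ is a morphism $\cK\to\cE$ over $\cP$ that takes the marked
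  operations to universal ones.
\end{defn}

\begin{lemma}\label{lem:initial}
  Every sketch has an initial model $\cK\to L\cK$, and this map is
  essentially surjective.
\end{lemma}
\begin{proof}
  Choose a set $S$ of colours for $\cK$ and work in $(\Opd_S)_{\cK/}$. For
  a marked $u\in\cK(\delta)$ and a sequent $\tau$ composable with it, let
  \begin{equation}\label{eq:j}
    j_{u,\tau}\colon\cK\angled{\tau*\delta}\to\cK\angled{\tau}
  \end{equation}
  send the generator to the composite of the generator with $u$. The square
  \eqref{eq:univ} is a pullback exactly when $\cE\to\cP|_S$ is right
  orthogonal to $j_{u,\tau}$. The factorization system generated by these
  maps \cite[Proposition 5.5.5.7]{HTT} gives $\cK\to L\cK\to\cP|_S$ with
  $L\cK$ initial among the models in $\Opd_S$. It is initial among all
  models, since $\cE|_S$ is a model whenever $\cE$ is.
\end{proof}

Now let $\cO$ be a small \iopd{} over $\cP$. Choose compatible sets of
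colours for $\cO$ and $\cP$, and a set of operations of $\cP$ that meets
every component of every space of operations.

\begin{defn}
  \emph{Formulas}, each lying over a chosen colour of $\cP$, are generated
  as follows. The chosen colours of $\cO$ are formulas, called
  \emph{atoms}. A chosen operation $f$ of $\cP$, a principal position of
  $f$, and formulas lying over the other positions together make up a
  formula $Y$, which lies over the principal position. Putting $Y$ in that
  position gives a sequent $\delta_Y$ of formulas. We call $Y$
  \emph{positive} if it is the output of $\delta_Y$ and \emph{negative}
  otherwise. The \emph{size} of $Y$ is one more than the sum of the sizes
  of the other entries of $\delta_Y$, with atoms having size $0$. The size
  of a sequent is the sum of the sizes of its entries.
\end{defn}

\begin{defn}
  A \emph{language} is a set $S$ of formulas that contains the atoms and is
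  closed under subformulas. Let $\cK_S$ be the sketch obtained from $\cO$
  by freely adjoining, for every non-atomic $Y\in S$, a colour $Y$ and a
  marked operation $u_Y$ with sequent $\delta_Y$ over the operation of
  $\cP$ that defines $Y$. We put $\cF_S=L\cK_S$, and write $\Cl(\cO)$ for
  $\cF_S$ when $S$ consists of all formulas.
\end{defn}

\begin{propn}\label{propn:env}
  $\Cl(\cO)$ is a closed $\cP$-monoidal \icat{}, and every morphism over
  $\cP$ from $\cO$ to a closed $\cP$-monoidal \icat{} $\cC$ extends
  uniquely to a closed functor $\Cl(\cO)\to\cC$.
\end{propn}
\begin{proof}
  Every colour of $\Cl(\cO)$ is equivalent to a formula. Hence each lifting
  problem in Lemma~\ref{lem:closed} is equivalent to one that is solved by
  some $u_Y$. This shows that $\Cl(\cO)$ is closed and that each of its
  universal operations is equivalent to some $u_Y$. The closed functors
  $\Cl(\cO)\to\cC$ are therefore the models of $\cK_S$ in $\cC$. To extend
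  $\cO\to\cC$ to a model is to choose, by induction on the size, a
  universal lift for each formula. The space of choices is contractible at
  each step.
\end{proof}

\subsection{Conservativity}\label{subsec:cons}

The following result is proved by a gluing argument that goes back to
Lafont~\cite{Laf}.

\begin{propn}\label{propn:cons}
  Let $\cK'$ be obtained from a sketch $\cK$ by freely adjoining a colour
  $Y$ and a marked operation $u$, which has $Y$ at its principal position
  and colours of $\cK$ elsewhere. Then $L\cK\to L\cK'$ is fully faithful.
\end{propn}
\begin{proof}
  Put $\cE=L\cK$ and $\cE'=L\cK'$. We first embed $\cE$ in a closed
  $\cP$-monoidal \icat{}. The $\cP$-monoidal envelope of $\cE$
  \cite[\S 2.2.4]{HA} has as objects the formal expressions $g(\Gamma)$,
  with $g$ an operation of $\cP$ and $\Gamma$ a list of colours of $\cE$,
  and it contains $\cE$ as a full suboperad. Form its presheaves with Day
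  convolution \cite[Proposition 4.8.1.10]{HA}, and localize at the maps
  \[ g(f(\vec A),\Gamma)\to g(X,\Gamma) \]
  induced by the marked positive operations $\vec A\to X$ over $f$. These
  maps are stable under applying operations of $\cP$ with representables
  in the other variables. So by \cite[Proposition 2.2.1.9]{HA} the
  localization $\cV$ is presentably $\cP$-monoidal, and in particular
  closed.

  The colours of $\cE$ are local, as the marked positive operations are
  universal in $\cE$. We thus get a fully faithful morphism
  $y\colon\cE\to\cV$ that makes the marked positive operations
  cocartesian. It also preserves negative universal operations: the map
  \[ \Map(Z,yN)\to\Map(f(Z,y\vec A),yB) \]
  is an equivalence when $Z$ is the image of some $g(\Gamma)$, and these
  objects generate under colimits. So $y$ is a model of $\cK$. In the same
  way we get a fully faithful model $y'\colon\cE'\to\cV'$ of $\cK'$, and a
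  $\cP$-monoidal functor $J\colon\cV\to\cV'$ with $Jy\simeq y'|_{\cE}$.

  Let $\cW=\cV\times_{\cV'}\Fun([1],\cV')$ be the $\cP$-monoidal \icat{} of
  triples $(M,M',JM\to M')$. Its mapping spaces are
  \begin{equation}\label{eq:glue}
    \Map(M_1,M_2)\times_{\Map(JM_1,M_2')}\Map(M_1',M_2').
  \end{equation}
  In particular, $M\mapsto(M,JM,\id)$ is a fully faithful $\cP$-monoidal
  functor $\cV\to\cW$. Consider an operation of $\cW$ whose images in $\cV$
  and $\cV'$ are universal. If it is positive, it is cocartesian and hence
  universal. If it is negative and its non-principal inputs come from
  $\cV$, it is again universal, since the required equivalence holds on
  each of the three terms of \eqref{eq:glue}. It follows that
  $\cK\to\cV\to\cW$ is a model.

  We extend this to a model of $\cK'$ over the given one in $\cV'$. Let
  $u_0$ be the universal operation of $\cV$ that solves the same lifting
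  problem as $u$, and let $Y_0$ be its principal colour. If $u$ is
  positive, then $Ju_0$ and $y'u$ are both cocartesian, which gives an
  equivalence $JY_0\to y'Y$. If $u$ is negative, then $Ju_0$ factors
  through the universal operation $y'u$, by a map $JY_0\to y'Y$. In both
  cases we obtain an object $(Y_0,y'Y,JY_0\to y'Y)$ and an operation of
  $\cW$ over $u_0$ and $y'u$, which is universal by the previous paragraph.

  By initiality we get a morphism $\cE'\to\cW$ that lifts $y'$ and extends
  $\cE\to\cV\to\cW$. For a sequent $\sigma$ of $\cE$, consider
  \[ \cE(\sigma)\to\cE'(\sigma)\to\cW(\sigma)\to\cV'(\sigma). \]
  The composite of the first two maps is an equivalence, and so is the
  composite of the last two. Hence all three are equivalences.
\end{proof}

\begin{cor}\label{cor:cons}
  For languages $S\subseteq S'$ the morphism $\cF_S\to\cF_{S'}$ is fully
  faithful. In particular, so is $\cO\to\Cl(\cO)$.
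\end{cor}
\begin{proof}
  Adjoin the formulas of $S'\setminus S$ one at a time, along a
  well-ordering that refines the order by size. At a limit stage, the union
  of a chain of fully faithful morphisms of models is again a model, and so
  it is the initial one.
\end{proof}

\section{From Closed Envelopes to Cut-Free Proofs}

This section contains the proof of Theorem~\ref{thm:A}. We define the cubes
$D_\sigma$ in \S\ref{subsec:cube}. In \S\ref{subsec:var} we study operads
with one extra colour that plays the role of a variable, and in
\S\ref{subsec:cut} we carry out the induction.

\subsection{The Cube of Last Rules}\label{subsec:cube}

\begin{defn}
  A position in a sequent of formulas is \emph{critical} if it is a
  negative input or a positive output, and \emph{invertible} if it is a
  positive input or a negative output. A sequent is \emph{neutral} if it
  has no invertible position, and \emph{atomic} if all its entries are
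  atoms.
\end{defn}

\begin{defn}\label{defn:cube}
  Let $T$ be a set of critical positions of a sequent $\sigma$. A
  \emph{$T$-tree} is a rooted tree, with edges coloured by formulas, whose
  leaves and root are identified with the inputs and output of $\sigma$.
  Its vertices are divided into \emph{rules} and \emph{boxes}, as follows:
  \begin{itemize}[leftmargin=2em]
  \item There is one rule for each $t\in T$. If $Y$ is the formula at $t$,
    then the edges at this rule are identified with the positions of
    $\delta_Y$, and the principal edge is the external edge $t$.
  \item Every other edge at a rule joins it to a box, and no two boxes are
    adjacent.
  \end{itemize}
  The only $\emptyset$-tree is a single box. There are finitely many
  $T$-trees up to isomorphism, and they have no non-trivial automorphisms.
  For an \iopd{} $\cE$ equipped with operations $u_Y\in\cE(\delta_Y)$, we
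  put
  \[ D_\sigma(T)=D_\sigma(\cE)(T)=\coprod_{T\text{-trees}}\ \prod_{\text{boxes }b}\cE(\sigma_b), \]
  where $\sigma_b$ is the sequent formed by the edges at $b$. The map
  $D_\sigma(T)\to D_\sigma(T\setminus\{t\})$ merges the rule at $t$ with
  its neighbouring boxes, and composes $u_Y$ with their labels.
\end{defn}

For a simplicial operad with chosen vertices $u_Y$, this defines a strictly
commutative cube on the set of critical positions. It is functorial and
preserves weak equivalences, so it defines a functor on the \icat{} of
\iopds{} with operations $u_Y$. The definition does not use that the $u_Y$
are universal. Note that if $T\neq\emptyset$, then every $\sigma_b$ has
smaller size than $\sigma$.

\begin{ex}
  Let $\cP$ be the terminal \iopd{} and write $[A,B]$ for the internal Hom.
  If the output of $\sigma=(\Gamma;C)$ is $C_1\otimes\dots\otimes C_m$, or
  if $\Gamma=([A,B],\Gamma')$, the corresponding edge of the cube is
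  \begin{align*}
    \coprod_{\Gamma=\Gamma_1\sqcup\dots\sqcup\Gamma_m}\ \prod_{i}\cE(\Gamma_i;C_i)&\to\cE(\Gamma;C),\\
    \coprod_{\Gamma'=\Gamma_1\sqcup\Gamma_2}\cE(\Gamma_1;A)\times\cE(B,\Gamma_2;C)&\to\cE([A,B],\Gamma';C),
  \end{align*}
  respectively. These are the two non-invertible rules of the sequent
  calculus, and the first is the map \eqref{eq:hered}. The two-dimensional
  faces of the cube record the ways in which two rules can be permuted.
\end{ex}

\subsection{Adjoining a Variable}\label{subsec:var}

Fix a set $S$, an object $\cF\in\Opd_S$, a new colour $z$, and one of the
two sides. Let $\cF_z$ be $\cF$ with the colour $z$ freely adjoined.

\begin{defn}
  A sequent in $S\sqcup\{z\}$ is \emph{admissible} if $z$ occurs in it, and
  does so only on the chosen side. Its \emph{weight} is the number of
  occurrences of $z$. We write $\Ext(\cF)$ for the full subcategory of
  $(\Opd_{S\sqcup\{z\}})_{\cF_z/}$ on those $\cG$ such that
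  $\cF_z(\rho)\to\cG(\rho)$ is an equivalence whenever $\rho$ is not
  admissible.
\end{defn}

\begin{notation}
  Let $\rho$ and $\tau$ be admissible of weight one. A \emph{distribution}
  of $\rho$ over $\tau$ is a map from the positions of $\rho$ other than
  $z$ to those of $\tau$ other than $z$, which takes the output to the
  output (if this is not $z$). It determines a sequent $\rho_\epsilon$ for
  each position $\epsilon\ne z$ of $\tau$. This consists of the positions
  of $\rho$ that are sent to $\epsilon$, on their original sides, together
  with $\epsilon$ on the side opposite to its side in $\tau$.
\end{notation}

\begin{lemma}\label{lem:var}\leavevmode
  \begin{enumerate}[(i)]
  \item If $\tau_1,\dots,\tau_n$ are admissible, then
    $\cG=\cF_z\angled{\tau_1,\dots,\tau_n}$ lies in $\Ext(\cF)$. For $\rho$
    admissible of weight one, composition gives an equivalence
    \[ \coprod_{\tau_i\text{ of weight one}}\ \coprod_{\substack{\text{distributions}\\ \text{of }\rho\text{ over }\tau_i}}\
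      \prod_{\epsilon}\cF(\rho_\epsilon)\xrightarrow{\ \sim\ }\cG(\rho). \]
  \item Let $\zeta$ be the admissible unary sequent with entries $z$ and
    $N\in S$. The morphism $\cF_z\angled{\zeta}\to\cF$ that sends $z$ to $N$
    and the generator to $\id_N$ is an equivalence on admissible sequents.
  \item $\Ext(\cF)$ is closed under colimits in
    $(\Opd_{S\sqcup\{z\}})_{\cF_z/}$. For $\rho$ admissible of weight one,
    the functor $\Ext(\cF)\to\cS$ given by $\cG\mapsto\cG(\rho)$ preserves
    colimits.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Represent $\cF$ by a cofibrant simplicial operad. Free operations can
  then be adjoined strictly, and the operations of the result are trees
  whose vertices are alternately operations of $\cF_z$ and generators. No
  operation other than $\id_z$ has $z$ on the wrong side, so each
  occurrence of $z$ at a generator gives an occurrence in the sequent of
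  the whole tree. Thus a tree without $z$ has no generator. A tree of
  weight one has exactly one generator, with an operation of $\cF$ attached
  at each position other than $z$. This proves (i). In (ii) there is one
  generator at each occurrence of $z$, and deleting these leaves a single
  operation of $\cF$.

  For (iii), note that $\Ext(\cF)$ is closed under sifted colimits, since
  these are computed on spaces of operations. The evaluations at admissible
  sequents are jointly conservative on $\Ext(\cF)$ and preserve sifted
  colimits. So by the bar resolution, the objects in (i) are compact
  projective and generate $\Ext(\cF)$ under sifted colimits. By
  \cite[Propositions 5.5.8.22 and 5.5.8.15]{HTT}, a functor on $\Ext(\cF)$
  that preserves sifted colimits, and finite coproducts of these objects,
  preserves all colimits. This applies to the inclusion, and by (i) it
  applies to evaluation at $\rho$.
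\end{proof}

\subsection{Cut Elimination}\label{subsec:cut}

\begin{thm}\label{thm:cut}
  Let $S$ be a language and $\sigma$ a neutral sequent in $S$ that is not
  atomic. Then $D_\sigma(\cF_S)$ is a colimit cube.
\end{thm}
\begin{proof}
  By Corollary~\ref{cor:cons} we may assume that $S$ has finitely many
  non-atomic formulas, and we use induction on their number. If there are
  none, there is nothing to prove. Otherwise let $N\in S$ have maximal
  size, so that $S'=S\setminus\{N\}$ is a language. If $N$ does not occur
  in $\sigma$, the claim follows from Corollary~\ref{cor:cons} and the
  inductive hypothesis. So suppose $N$ occurs $r\geq1$ times. Since
  $\sigma$ is neutral, all occurrences are on the side that $N$ occupies in
  $\delta_N$. This will be the chosen side whenever we use
  \S\ref{subsec:var}.

  \emph{Step 1: Replacing $N$ by variables.}
  Suppose $N$ is defined by the operation $f$ of $\cP$ and lies over the
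  colour $s$. Let $\cP'$ be obtained from $\cP$ by freely adjoining colours
  $z_1,\dots,z_r$, and for each $m$ a unary operation $\zeta_m$ between
  $z_m$ and $s$, with $z_m$ on the chosen side. By Lemma~\ref{lem:var}(i),
  $\cP$ is a full suboperad of $\cP'$, and the only operation of $\cP'$
  with $z_m$ on the wrong side is the identity. From now on we work over
  $\cP'$, which does not change $\cF_S$ or $\cF_{S'}$.

  For $0\le m\le r$, let $\cK_m$ be the sketch obtained from $\cK_{S'}$ by
  freely adjoining colours $z_1,\dots,z_m$ and \emph{unmarked} operations
  $e_1,\dots,e_m$. The sequent $\delta_{z_i}$ of $e_i$ is $\delta_N$ with
  $N$ replaced by $z_i$, and $e_i$ lies over the composite of $f$ with
  $\zeta_i$. Put $\cG_m=L\cK_m$. For the purpose of forming cubes, we treat
  $z_i$ as a formula with the same sign as $N$, and with $u_{z_i}=e_i$.

  We claim that there is a morphism $\cG_r\to\cF_S$, taking $z_i$ to $N$
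  and $e_i$ to $u_N$, which is an equivalence on all sequents that have no
  $z_i$ on the wrong side. Let $\cK'$ be $\cK_r$ with the colour $N$ and
  the marked operation $u_N$ adjoined. By Proposition~\ref{propn:cons},
  $\cG_r\to L\cK'$ is fully faithful. In a model of $\cK_S$ the operation
  $u_N$ is universal, so giving $e_i$ is equivalent to giving a unary
  operation between $z_i$ and $N$ over $\zeta_i$. Let $\cH$ be obtained
  from $\cF_S$ by freely adjoining the colours $z_i$ and such unary
  operations. Lemma~\ref{lem:var}(ii), applied to both $\cF_S$ and $\cP$,
  identifies the squares \eqref{eq:univ} for $\cH$ with those for $\cF_S$,
  except when $\tau$ has some $z_i$ on the wrong side. In that case
  $\cH(\tau)$ and $\cP'(\tau)$ are both empty. So $\cH$ is already a model,
  and $\cH\simeq L\cK'$. The claim now follows from
  Lemma~\ref{lem:var}(ii).

  Let $\tilde\sigma$ be $\sigma$ with the occurrences of $N$ replaced by
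  $z_1,\dots,z_r$. Since $N$ is not a subformula of any other element of
  $S$, the claim gives $D_{\tilde\sigma}(\cG_r)\simeq D_\sigma(\cF_S)$. It
  therefore suffices to prove the following for $0\le m\le r$:
  \begin{itemize}[leftmargin=3em]
  \item[$(\mathrm{A}_m)$] If $\rho$ is a neutral, non-atomic sequent in
    $S'\cup\{z_1,\dots,z_m\}$ in which each $z_i$ occurs at most once, then
    $D_\rho(\cG_m)$ is a colimit cube.
  \end{itemize}
  Here $(\mathrm{A}_0)$ is the inductive hypothesis. We assume
  $(\mathrm{A}_{m-1})$ and write $\cF=\cG_{m-1}$ and $z=z_m$.

  \emph{Step 2: A cell structure on $\cG_m$.}
  For $Y\in S'$ non-atomic and $\tau$ an admissible sequent with an
  invertible position of colour $Y$, consider as in \eqref{eq:j} the map
  \[ j_{Y,\tau}\colon\cF_z\angled{\tau*\delta_Y}\to\cF_z\angled{\tau} \]
  in $\Ext(\cF)$. By the small object argument, the map from
  $\cF_z\angled{\delta_z}$ to the restriction of $\cP'$ factors through an
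  object $\cG$ with two properties:
  \begin{itemize}[leftmargin=2em]
  \item $\cF_z\angled{\delta_z}\to\cG$ is a transfinite composite of cobase
    changes of the maps $j_{Y,\tau}$ and their iterated codiagonals;
  \item the map from $\cG$ to the restriction of $\cP'$ is right orthogonal
    to all $j_{Y,\tau}$.
  \end{itemize}
  By Lemma~\ref{lem:var}(iii), the whole construction takes place in
  $\Ext(\cF)$.

  Each $u_Y$ with $Y\in S'$ is universal in $\cG$. Indeed, the square
  \eqref{eq:univ} is a pullback for admissible $\tau$ by construction, and
  for $\tau$ not involving $z$ because $\cF$ is a model. For all other
  $\tau$ both $\cG(\tau)$ and $\cP'(\tau)$ are empty. By orthogonality,
  $\cG$ has the same maps to models as $\cF_z\angled{\delta_z}$ has. Hence
  $\cG\simeq\cG_m$. In particular $\cG_m$ lies in $\Ext(\cF)$, which proves
  $(\mathrm{A}_m)$ when $\rho$ does not involve $z$.

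  \emph{Step 3: Reduction to a single cell.}
  Now let $\rho$ contain $z$, and let $R$ be the set of its other critical
  positions. For $\cG\in\Ext(\cF)$, let $\Phi(\cG)$ be the $R$-cube
  $T\mapsto D_\rho(\cG)(T)$. In a $T$-tree with $T\subseteq R$, exactly one
  box involves $z$, and its sequent has weight one. The other boxes are
  labelled by operations of $\cF$. So $\Phi$ preserves colimits, by
  Lemma~\ref{lem:var}(iii).

  Call a morphism $j$ in $\Ext(\cF)$ \emph{good} if $\Phi(j)$ is a colimit
  cube. By (C1), the good morphisms are those that a colimit-preserving
  functor $\Ext(\cF)\to\Fun([1],\cS)$ takes to pushout squares. They
  therefore include the equivalences, and are closed under cobase change,
  transfinite composition, and colimits in the arrow \icat{}. In particular
  they are closed under codiagonals, the codiagonal of $j$ being the
  pushout of $\id\leftarrow j\to\id$.

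  By Lemma~\ref{lem:var}(i), inserting the generator of
  $\cF_z\angled{\delta_z}$ in the box that involves $z$ turns $T$-trees
  into $(T\cup\{z\})$-trees. Thus
  \[ \Phi(\cF_z\angled{\delta_z})\to\Phi(\cG_m) \]
  is the cube $D_\rho(\cG_m)$, viewed as a map in the direction of $z$. By
  Step 2 it remains to show that each $j_{Y,\tau}$ is good.

  \emph{Step 4: A single cell.}
  If $\tau$ has weight at least two, then $\Phi(j_{Y,\tau})$ is the empty
  cube by Lemma~\ref{lem:var}(i), and this is a colimit cube. Suppose
  $\tau$ has weight one. By the same lemma, a point of
  $\Phi(\cF_z\angled{\tau})(T)$ is a $T$-tree in which the box that
  involves $z$ has been expanded into the generator, with a box at each of
  its positions $\epsilon\neq z$. Deleting the generator leaves one tree
  for each $\epsilon$. This gives
  \begin{equation}\label{eq:cell}
    \Phi(\cF_z\angled{\tau})(T)\simeq
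    \coprod_{\substack{\text{distributions}\\ \text{of }\rho\text{ over }\tau}}\
    \prod_{\epsilon}D_{\rho_\epsilon}(\cF)(T_\epsilon),
  \end{equation}
  naturally in $T$, where $T_\epsilon$ consists of the elements of $T$ that
  are sent to $\epsilon$.

  Let $\eta$ be the chosen position of $\tau$, which has colour $Y$. It is
  invertible in $\tau$, and hence critical in $\rho_\eta$. In
  $\tau*\delta_Y$ it is replaced by the non-principal positions of
  $\delta_Y$. The trees attached at these positions, joined by a rule for
  $Y$, make up a $(T_\eta\cup\{\eta\})$-tree for $\rho_\eta$. Therefore
  $\Phi(\cF_z\angled{\tau*\delta_Y})(T)$ is given by \eqref{eq:cell} with
  the factor at $\eta$ replaced by
  $D_{\rho_\eta}(\cF)(T_\eta\cup\{\eta\})$, and $j_{Y,\tau}$ acts on this
  factor by the face map that removes $\eta$.

  So $\Phi(j_{Y,\tau})$ is a coproduct of external products, each of which
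  has the whole cube $D_{\rho_\eta}(\cF)$ as a factor. The sequent
  $\rho_\eta$ consists of the critical position $\eta$ and some positions
  of $\rho$ other than $z$. It is thus neutral and non-atomic, and contains
  each $z_i$ at most once. By $(\mathrm{A}_{m-1})$ its cube is a colimit
  cube, and (C2) shows that $j_{Y,\tau}$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
  The three conditions hold in $\Cl(\cO)$ by Corollary~\ref{cor:cons},
  Lemma~\ref{lem:initial} and Theorem~\ref{thm:cut}. Conversely, suppose
  they hold in $\cC$. We show that $\Cl(\cO)(\sigma)\to\cC(\sigma)$ is an
  equivalence by induction on the size of $\sigma$. For atomic $\sigma$
  this follows from (1). If $\sigma$ has an invertible position of colour
  $Y$, then \eqref{eq:univ} expresses both sides as the same base change of
  their values at the smaller sequent $\sigma*\delta_Y$. Otherwise, both
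  sides are the colimits of their punctured cubes, which agree by
  induction. Thus the functor is fully faithful, and it is essentially
  surjective by (2).
\end{proof}

\begin{ex}
  Consider six-functor formalisms, a morphism $f\colon X\to Y$ in $E$, and
  two free generators $a$ and $b$ over $Y$. The space of canonical maps
  \[ f^!a\otimes f^*b\to f^!(a\otimes b) \]
  is the fibre of $\Cl(\cO)(f^!a,b;a\otimes b)$ over the operation
  $g=f_!(-\otimes f^*(-))$. In the square for this sequent, each of the
  three other vertices is $\cO(a;a)\times\cO(b;b)\simeq *$, and lies over
  $f_!(-)\otimes(-)\simeq g$. So the fibre is the space of automorphisms of
  the correspondence $X\times Y\leftarrow X\to Y$ that defines $g$. This is
  contractible, since the leg to $X$ is the identity.
\end{ex}

\section{From Cut Elimination to Coherence}

We now take $\cP=\cP_I$. We define normal forms in \S\ref{subsec:nf}, and
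show in \S\ref{subsec:compare} that they satisfy the same recursion as
$\Cl(\cO)$. Theorem~\ref{thm:B} and its consequences follow in
\S\ref{subsec:conseq}.

\subsection{Normal Forms}\label{subsec:nf}

Until further notice, $\cO$ is an operad in sets over $\cP_I$. We use the
language generated from the atoms by two constructions:
\begin{itemize}[leftmargin=2em]
\item positive formulas $\bigotimes_r\alpha_r^*A_r$, one for each operation
  $(\alpha_r)$ and formulas $A_r$;
\item negative formulas $f_*[A,B]$, for $f\colon i\to k$ and formulas $A$
  and $B$ over $k$, defined by the operation $(f,\id_k)$.
\end{itemize}
Up to equivalence these give all objects of $\Cl(\cO)$, since the right
adjoint of $f^*(-)\otimes\bigotimes_r\alpha_r^*A_r$ is
$f_*[\bigotimes_r\alpha_r^*A_r,-]$.

\begin{notation}
  A \emph{context} $\Gamma$ over $j\in I$ is a finite set of
  \emph{variables}. Each variable $x$ is labelled by a formula $A_x$ over
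  some $i_x$ and an arrow $\alpha_x\colon i_x\to j$. For a formula $C$ over
  $j$ we write
  \[ \cF(\Gamma;C)=\Map_{\Cl(\cO)_j}\Big(\bigotimes_x\alpha_x^*A_x,\ C\Big). \]
  This is the fibre of the space of operations over $(\alpha_x)$. For
  $\beta\colon j\to k$, composing the arrows with $\beta$ gives a context
  $\beta^*\Gamma$ over $k$. A formula is regarded as a context with one
  variable and the identity arrow.

  A context is \emph{flat} if it has no positive formula. The
  \emph{flattening} $\Gamma^\flat$ is obtained by repeatedly replacing a
  variable labelled $(\bigotimes_r\alpha_r^*A_r,\alpha)$ by variables
  labelled $(A_r,\alpha\alpha_r)$. We have
  $\cF(\Gamma;C)\simeq\cF(\Gamma^\flat;C)$. A \emph{decomposition}
  $\Gamma=\bigsqcup_r\alpha_r^*\Gamma_r$ includes the choice of the arrows
  in the contexts $\Gamma_r$.
\end{notation}

\begin{defn}\label{defn:nf}
  We define the following finite expressions by simultaneous induction. The
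  contexts $\Gamma$, $\Delta$ and $\Theta$ are flat.
  \begin{enumerate}[(1)]
  \item A \emph{gate} over $j$ consists of a negative formula
    $N=g_*[A,B]$ with $g\colon i\to k$, an arrow $\beta\colon k\to j$, and
    a value $v$ of $A$ in some context $\Theta$ over $k$. Its inputs are
    its \emph{head}, labelled $(N,\beta g)$, and its \emph{arguments}
    $\beta^*\Theta$. Its outputs are $(\beta^*B)^\flat$.
  \item A \emph{circuit} $\Gamma\to\Delta$ over $j$ is a finite set of
    gates over $j$, joined by wires without directed cycles. Every wire
    starts at a variable of $\Gamma$ or an output of a gate, and ends at a
    variable of $\Delta$ or an input of a gate with the same label. Each of
    these endpoints is used exactly once.
  \item A \emph{normal form} of $C$ in $\Gamma$ is a circuit
    $w\colon\Gamma\to\Delta$ together with a value of $C$ in $\Delta$. The
    \emph{gates} of the normal form are those of $w$, not counting the ones
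    that are nested inside values.
  \item A \emph{value} of an atom $a$ in $\Delta$ is an operation of $\cO$
    from $\Delta$ to $a$ over the given arrows. (So $\Delta$ must consist
    of atoms.)
  \item A \emph{value} of $\bigotimes_r\alpha_r^*C_r$ in $\Delta$ is a
    decomposition $\Delta=\bigsqcup_r\alpha_r^*\Delta_r$ with a value of
    $C_r$ in $\Delta_r$ for each $r$.
  \item A \emph{value} of $f_*[A,B]$ in $\Delta$ is a normal form of $B$ in
    $f^*\Delta\sqcup A^\flat$ that has no liftable gate. Here a gate
    $(N,\beta,v)$ is \emph{liftable} if all its inputs are variables of
    $\Delta$, and their labels in $\Delta$ are those of the inputs of a
    gate $(N,\beta',v)$ with $f\beta'=\beta$.
  \end{enumerate}
  We write $\Nf(\Gamma;C)$ for the set of normal forms, up to renaming of
  gates, wires and internal variables. For a general context we put
  $\Nf(\Gamma;C)=\Nf(\Gamma^\flat;C)$.
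\end{defn}

Informally, a gate applies a variable to an argument, and a normal form
does each application as early as it can. Every gate has an input, so a
circuit has no non-trivial automorphism that fixes $\Gamma$. An arrow
$\gamma$ acts on gates by $\gamma^*(N,\beta,v)=(N,\gamma\beta,v)$, and hence
on circuits.

The homotopy categories of the $\Cl(\cO)_j$ form a four-functor formalism,
in which we can \emph{evaluate} these expressions. A gate is sent to
$\beta^*$ of the composite of $u_N$ with $v$, and a circuit to the morphism
described by this string diagram \cite{JS}. A value is sent to the given
operation in case (4), to a tensor product in case (5), and to an adjoint
map in case (6). This defines
\[ \mathrm{ev}\colon\Nf(\Gamma;C)\to\pi_0\cF(\Gamma;C). \]

\begin{ex}
  Let $I$ be a point and $\cO$ a single object $a$, and write
  $A'=[A,\one]$. A normal form of $\one$ in the context $(a''',a'')$ has a
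  single gate, with one of the two variables as head and the other as
  argument, and each choice can be completed in exactly one way. Thus the
  space of canonical endomorphisms of the triple dual $a'''$ will turn out
  to consist of two points: the identity and the composite
  $a'''\to a'\to a'''$.
\end{ex}

\subsection{Comparison}\label{subsec:compare}

We first treat negative outputs. This is the only place where the condition
on $I$ is used.

\begin{lemma}\label{lem:neg}
  Suppose every commutative square in $I$ has at most one diagonal filler,
  and let $\Gamma$ be flat. Then the map
  \begin{align*}
    \Nf(\Gamma;f_*[A,B])&\to\Nf(f^*\Gamma\sqcup A;B),\\
    (w,(w',v))&\mapsto(w'\circ(f^*w\sqcup\id),v)
  \end{align*}
  is a bijection. Under evaluation it corresponds to the adjunction
  equivalence.
\end{lemma}
\begin{proof}
  The last statement is the naturality of the adjunction. For the first,
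  let $(c,v)$ be a normal form of $B$ in $f^*\Gamma\sqcup A^\flat$. We go
  through the gates of $c$ in an order compatible with the wires, and
  declare some gates and wires to be \emph{lifted}. The wires that start in
  $\Gamma$ are lifted, with their labels from $\Gamma$. A gate
  $(N,\beta,v')$ is lifted if all its input wires are, and their lifted
  labels are those of the inputs of a gate $(N,\beta',v')$ with
  $f\beta'=\beta$. Its output wires are then lifted, with the labels given
  by $\beta'$.

  The arrow $\beta'$ is unique. Indeed, if $N$ is formed with $g_*$ and the
  lifted label of the head has arrow $\alpha$, then $\beta' g=\alpha$ and
  $f\beta'=\beta$. So $\beta'$ is a diagonal filler of the square
  $f\alpha=\beta g$.

  The lifted gates form a circuit $w$ with $c=w'\circ(f^*w\sqcup\id)$, and
  $w'$ has no liftable gate. Conversely, in any factorization
  $c=w'\circ(f^*w\sqcup\id)$, induction along the wires shows that the
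  gates of $w$ are lifted gates, with the lifts just described. If some
  lifted gate were not in $w$, then a first such gate would be liftable in
  $w'$. So there is exactly one factorization in which $w'$ has no liftable
  gate.
\end{proof}

\begin{defn}
  We define the two non-invertible rules on normal forms. Let $t$ be a
  variable of $\Gamma$ labelled $(N,\beta g)$, where $N=g_*[A,B]$, and let
  $\Gamma=\{t\}\sqcup\beta^*\Gamma_1\sqcup\Gamma_2$. The \emph{left rule}
  \[ \Nf(\Gamma_1;A)\times\Nf(\beta^*B\sqcup\Gamma_2;C)\to\Nf(\Gamma;C) \]
  takes $(w_1,v_1)$ and $(w_2,v_2)$ to the circuit formed by $\beta^*w_1$,
  followed by the gate $(N,\beta,v_1)$ with head $t$, followed by $w_2$,
  together with the value $v_2$. For a decomposition
  $\Gamma=\bigsqcup_r\alpha_r^*\Gamma_r$, the \emph{right rule}
  \[ \prod_r\Nf(\Gamma_r;C_r)\to\Nf\Big(\Gamma;\bigotimes_r\alpha_r^*C_r\Big) \]
  takes $(w_r,v_r)_r$ to the circuit $\bigsqcup_r\alpha_r^*w_r$ with the
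  value $(v_r)_r$.
\end{defn}

Under evaluation these rules correspond to composition with the operations
$u_Y$. They allow us to repeat Definition~\ref{defn:cube} for normal forms.
An element of $D^{\Nf}(T)$ is a $T$-tree, with an operation of $\cP_I$ and
a normal form over it at each box, such that the composite operation of
$\cP_I$ is the one given by $\Gamma$. The face maps commute, because the
rules have the same effect in any order: they transport the circuits of the
boxes along arrows of $I$, and join them by one new gate for each input in
$T$. We get a cube $D^{\Nf}$ with $D^{\Nf}(\emptyset)=\Nf(\Gamma;C)$. We
write $D^{\Nf}(T)_n$ for the fibre over a normal form $n$.

\begin{lemma}\label{lem:gate}
  Let $\Gamma$ be flat, with set of negative variables $H$, and let $C$ be
  any formula. If $n\in\Nf(\Gamma;C)$ has at least one gate, then the
  $H$-cube $T\mapsto D^{\Nf}(T)_n$ is a colimit cube.
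\end{lemma}
\begin{proof}
  We use induction on the number of gates. Since the circuit of $n$ is
  acyclic, it has a gate $x$ whose inputs are all variables of $\Gamma$.
  Let $t$ be its head, and view the cube as a map
  \[ D^{\Nf}(T\cup\{t\})_n\to D^{\Nf}(T)_n \]
  of $(H\setminus\{t\})$-cubes. The source is the coproduct of its fibres
  $Q_d$ over the elements $d\in D^{\Nf}(\{t\})_n$. Such an element is an
  instance of the left rule, with premises $n_1$ in $\Gamma_1$ and $n_2$ in
  $\beta^*B\sqcup\Gamma_2$. The cube $Q_d$ is the external product of the
  cube for $n_1$, on the negative variables of $\Gamma_1$, with a cube on
  those of $\Gamma_2$. If $n_1$ has a gate, then $Q_d$ is a colimit cube by
  induction and (C2), since $n_1$ has fewer gates than $n$.

  There is exactly one $d=d_0$ for which $n_1$ has no gate. It is obtained
  by removing $x$ from $n$ and taking for $n_1$ the value contained in $x$.
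  We claim that $Q_{d_0}(T)\to D^{\Nf}(T)_n$ is a bijection. An element of
  $D^{\Nf}(T\cup\{t\})_n$ lies in $Q_{d_0}(T)$ exactly when the part of the
  tree attached to the argument of the rule at $t$ contributes no gate.
  That is, this part must be a single box whose normal form has no gate.

  Now take an element of $D^{\Nf}(T)_n$, and let $b$ be the box at the leaf
  $t$. The gate $x$ has its head outside $T$, so it comes from a gate $x'$
  of the normal form at $b$. The inputs of $x'$ are leaves of the tree,
  since any other wire would start at a gate of $n$. Splitting $x'$ off
  from $b$ therefore gives a preimage in $Q_{d_0}(T)$, and it is the only
  one. This proves the claim.

  Our map of cubes thus has the form $Q\sqcup Q'\to Q$, where the
  restriction to $Q$ is the identity and $Q'$ is a colimit cube. By (C1) it
  is a colimit cube.
\end{proof}

\begin{propn}\label{propn:nfcube}
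  If $(\Gamma;C)$ is neutral and not atomic, then $D^{\Nf}$ is a colimit
  cube.
\end{propn}
\begin{proof}
  It suffices to consider the fibre over each normal form $n$. If $C$ is an
  atom, then $\Gamma$ has a negative variable. So $n$ has a gate, and
  Lemma~\ref{lem:gate} applies.

  If $C$ is positive, let $0$ denote the output position, and view the
  fibre as the map of $H$-cubes
  \[ D^{\Nf}(T\cup\{0\})_n\to D^{\Nf}(T)_n. \]
  Suppose $n$ has a gate. Then the target is a colimit cube by
  Lemma~\ref{lem:gate}. The source is a coproduct, over the instances
  $(n_r)_r$ of the right rule that give $n$, of the external products of
  the cubes for the $n_r$. In each instance some $n_r$ has a gate, so the
  source is a colimit cube by Lemma~\ref{lem:gate} and (C2). If $n$ has no
  gate, then both sides are empty for $T\ne\emptyset$ and a point for
  $T=\emptyset$, so the map is an equivalence. In both cases we conclude by
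  (C1).
\end{proof}

\begin{thm}\label{thm:nf}
  Suppose every commutative square in $I$ has at most one diagonal filler,
  and let $\cO$ be an operad in sets over $\cP_I$. Then every space
  $\cF(\Gamma;C)$ is discrete, and evaluation is a bijection
  $\Nf(\Gamma;C)\to\pi_0\cF(\Gamma;C)$.
\end{thm}
\begin{proof}
  We use induction on the size. If $\Gamma$ is not flat we flatten it, and
  if $C$ is negative we apply Lemma~\ref{lem:neg}; both steps reduce the
  size. For an atomic sequent the statement is Corollary~\ref{cor:cons}.

  In the remaining case, let $D$ be the fibre of the cube of
  Theorem~\ref{thm:cut} over the operation of $\cP_I$ given by $\Gamma$. It
  is a colimit cube by (C2). By induction $D(T)$ is discrete for
  $T\neq\emptyset$, and evaluation identifies the punctured cubes of
  $D^{\Nf}$ and $D$ as diagrams of sets. With
  Proposition~\ref{propn:nfcube} we get
  \[ \Nf(\Gamma;C)\simeq\partial D^{\Nf}\simeq\partial D\simeq\cF(\Gamma;C). \]
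  This equivalence is given by evaluation, since evaluation is compatible
  with the rules.
\end{proof}

\subsection{Consequences}\label{subsec:conseq}

We now show that the condition on $I$ cannot be weakened.

\begin{propn}\label{propn:sharp}
  Let $I$ be any small category, with arrows $f\colon i_0\to i_1$,
  $h\colon i_2\to i_3$ and $g\colon i_0\to i_3$, and let $\cO$ be a single
  object $a$ over $i_0$. Then the space of canonical maps
  \[ g^*f_*f^*a\to h^*h_*g^*a \]
  is the disjoint union, over all pairs $(p,q)$ with $hp=g=qf$, of the
  unreduced suspension of the set $\{u\colon i_1\to i_2\mid uf=p,\ hu=q\}$
  of diagonal fillers.
\end{propn}
\begin{proof}
  Put $N=f_*f^*a$ and $X=h^*h_*g^*a$, using the unary operations $f$, $g$,
  $h$ to form these formulas. We apply Theorem~\ref{thm:cut} to the sequent
  $(N;X)$ over $g$, and write $\cF_\alpha(A;B)=\Map(\alpha^*A,B)$.

  The theorem first gives $\cF_g(a;g^*a)\simeq *$. It also gives
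  $\cF_g(N;g^*a)\simeq\{q\mid qf=g\}$. Indeed, in the square for this
  sequent the face map that removes $N$ and keeps the output is an
  equivalence, by the theorem for $(N;a)$. So the colimit is the vertex
  $\coprod_{qf=g}\cF_q(f^*a;g^*a)$.

  Using the universal properties, the square for $(N;X)$ has
  \begin{align*}
    D(\{N,X\})&\simeq\coprod_{huf=g}\cF_u(f^*a;h_*g^*a)\simeq\{u\mid huf=g\},\\
    D(\{N\})&\simeq\coprod_{qf=g}\cF_g(a;X)\simeq\{(p,q)\mid hp=g=qf\},\\
    D(\{X\})&\simeq\coprod_{hp=g}\cF_g(N;g^*a)\simeq\{(p,q)\mid hp=g=qf\}.
  \end{align*}
  Both maps send $u$ to $(uf,hu)$, so the pushout is as stated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
  Theorem~\ref{thm:nf} shows that (1) implies (2), and gives the normal
  forms. Clearly (2) implies (3). If some square has two different diagonal
  fillers, then the space in Proposition~\ref{propn:sharp} has a component
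  that is not simply connected. So (3) implies (1).
\end{proof}

The normal forms also describe the closed envelope of an arbitrary
\iopd{}. Call a normal form with the operations of $\cO$ in clause (4) of
Definition~\ref{defn:nf} left blank a \emph{shape}.

\begin{cor}
  Suppose $I$ satisfies condition (1) of Theorem~\ref{thm:B}. For any
  \iopd{} $\cO$ over $\cP_I$, the space $\cF(\Gamma;C)$ is the coproduct,
  over all shapes of $C$ in $\Gamma$, of the product of the spaces of
  operations of $\cO$ that can fill the blanks.
\end{cor}
\begin{proof}
  For an operad in sets this restates Theorem~\ref{thm:nf}, and it is
  natural in $\cO$ for a fixed set of colours. In general, represent $\cO$
  by a simplicial operad, so that $\cO\simeq\colim_{[n]}\cO_n$ with
  $\cO_n$ an operad in sets. Let $S$ be the language of
  \S\ref{subsec:nf}. The colimit in $\Opd_S$ of the initial models for the
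  $\cO_n$ is computed on spaces of operations. It is a model, because
  $\cP_I$ has discrete spaces of operations and so the pullbacks
  \eqref{eq:univ} are preserved by this colimit. Hence it is the initial
  model for $\cO$. The formula follows, as geometric realization preserves
  coproducts and finite products.
\end{proof}

Under the hypotheses of Theorem~\ref{thm:nf}, Proposition~\ref{propn:env}
shows that $\Cl(\cO)$ is also free among four-functor formalisms of
ordinary categories. Classical coherence results therefore apply to it. For
instance, Kelly and Mac~Lane call a formula in $\otimes$, $\one$ and
$[-,-]$ \emph{proper} if it has no subformula $[A,B]$ such that $A$ contains
an atom and $B$ does not. They prove that canonical maps of ordinary closed
categories between proper formulas are determined by their \emph{graphs},
which record how the occurrences of atoms are paired \cite{KML}. Together
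with Corollary~\ref{cor:KML} this gives:

\begin{cor}\label{cor:proper}
  For closed symmetric monoidal \icats{}, the space of canonical maps
  between two proper formulas with a given graph is empty or contractible.
  \qed
\end{cor}

\begin{cor}\label{cor:decide}
  Let $I$ be a finite poset, or any finite category satisfying condition
  (1) of Theorem~\ref{thm:B}. There is an algorithm that decides whether
  two parallel maps, built from the structure maps of $\otimes$, $[-,-]$,
  $f^*$ and $f_*$, agree in every four-functor formalism on $I$. The answer
  is the same for ordinary categories and for \icats{}.
\end{cor}
\begin{proof}
  Let $\cO$ be the finite set of objects involved. In either setting, the
  two maps always agree if and only if they agree in $\Cl(\cO)$. By
  Theorem~\ref{thm:nf} this happens exactly when they have the same normal
  form. Each map equals the evaluation of its normal form in every ordinary
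  four-functor formalism, so this equation is a formal consequence of the
  equational axioms for such a structure. We can therefore find the two
  normal forms by enumerating consequences of the axioms, and then compare
  them.
\end{proof}

\end{document}
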